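# Exponential multiple mixing on nilmanifolds by a central shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bénard and Varjú proved that commuting ergodic automorphisms of a compact nilmanifold are exponentially mixing of all orders. Their proof rests on two deep results: the Green–Tao quantitative equidistribution theorem and Schmidt's subspace theorem. We give a short proof of the full theorem that uses no equidistribution theorem and no representation theory. The Green–Tao theorem is replaced by one commutator identity, the Fejér kernel and a mean-square average. The proof also gives a closed formula for the rate.

## 1. Introduction

Let $N=G/\Lambda$ be a compact nilmanifold, so that $G\ne\{1\}$ is a connected, simply connected nilpotent Lie group and $\Lambda$ is a lattice. Let $m$ be the Haar probability measure on $N$, and let $\operatorname{Aut}(N)$ be the group of automorphisms $A$ of $G$ with $A\Lambda=\Lambda$. Each such $A$ acts on the *horizontal torus* $G/[G,G]\Lambda\cong\mathbb T^d$ by a matrix $\bar A\in \mathrm{GL}_d(\mathbb Z)$. Fix a Riemannian metric on $N$, and let $\|f\|_{\mathcal H^\theta}$ be the sum of the sup norm and the $\theta$-Hölder seminorm.

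**Theorem** (Bénard–Varjú [BV, Theorem 1.1]). *Let $\alpha:\mathbb Z^l\to\operatorname{Aut}(N)$ be a homomorphism such that $\alpha(z)$ is ergodic for every $z\neq0$. Let $n\ge2$ and $\theta\in(0,1]$. There are an effective $\eta>0$ and an ineffective $C>0$ such that, for all $\theta$-Hölder functions $f_1,\dots,f_n$, all $g_1,\dots,g_n\in G$ and all $z_1,\dots,z_n\in\mathbb Z^l$,*

$$
\Big|\int_N\prod_{i=1}^n f_i(g_i\alpha(z_i)x)\,dm(x)-\prod_{i=1}^n\int_N f_i\,dm\Big|\le Ce^{-\eta\rho}\prod_{i=1}^n\|f_i\|_{\mathcal H^\theta},
$$

*where $\rho=\min_{i\ne j}\|z_i-z_j\|$.*

We prove this with

$$
\eta=\frac{c\,\theta}{6n(n+2)\dim G},\qquad
c=\inf\Big\{\frac{\operatorname{ht}(\lambda)}{\|z\|}: z\ne0,\ \lambda\text{ an eigenvalue of }\overline{\alpha(z)}\Big\},\tag{1}
$$

where $\operatorname{ht}$ is the absolute logarithmic Weil height. The theorem follows at once from the next two propositions, on taking $A_i=\alpha(z_i)$. On coordinate spaces, $|\cdot|$ is the sup norm.

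**Proposition A.** *For $A_1,\dots,A_n\in\operatorname{Aut}(N)$, put*

$$
R=\min\Big\{|q| : q=(q_1,\dots,q_n)\in(\mathbb Z^d)^n\setminus\{0\},\ \sum_i\bar A_i^{\mathsf T}q_i=0\Big\}.
$$

*Then, for all $g_i\in G$ and all $\theta$-Hölder functions $f_i$,*

$$
\Big|\int_N\prod_i f_i(g_iA_ix)\,dm(x)-\prod_i\int_N f_i\,dm\Big|\ll R^{-\theta/(6n\dim G)}\prod_i\|f_i\|_{\mathcal H^\theta}.
$$

*The implied constant depends only on $N$, its metric, $n$ and $\theta$.*

**Proposition B.** *Under the hypotheses of the theorem, $c$ is positive and effective. For $A_i=\alpha(z_i)$ we have $R\gg e^{c\rho/(n+2)}$, with an implied constant independent of the $z_i$.*

### Previous work

Mixing of all orders without a rate is due to Parry [P1] for $l=1$, to Schmidt and Ward [SW] for tori, and to Gorodnik and Spatzier [GS2] in general. Gorodnik and Spatzier obtained exponential rates for $l=1$ [GS1] and for $n\le3$ [GS2].

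Bénard and Varjú [BV] simplified their method and treated all $n$ and $l$. To my knowledge, theirs is the only previous proof of the full theorem. All three papers [GS1, GS2, BV] pass from the torus to the nilmanifold through the quantitative equidistribution theory of Green and Tao [GT].

More recently, Wang [W] developed a representation-theoretic method based on fractional cohomological equations. It gives explicit rates for $l=1$. For $l\ge2$ it needs only one ergodic element, but it gives uniform bounds only on sets of tuples $(z_i)$ of density at least $1-\varepsilon$. So it does not yield the theorem.

### What is new

The contribution is a short elementary proof of Proposition A, together with its explicit exponent. In [BV], the corresponding estimate has an unspecified exponent and is deduced from [GT, Theorem 1.16]. There the correlation is viewed as an integral over a subnilmanifold of $N^n$, which is approximated by a generic orbit.

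We use a feature of this particular subnilmanifold. It projects onto every factor, so it is invariant under many flows from the *second-to-last* term of the lower central series. Such a flow shears nearby points exactly linearly, and only along the centre. It can therefore be run for an unlimited time with no accumulation of error, and the problem becomes one of Fourier series.

The individual devices are classical. Commuting into the centre appears in Parry's treatment of nilflows [P2], and vertical Fourier expansion is also used in [GT]. Mixing by shearing is familiar from horocycle flows [M] and time-changes of nilflows [AFRU]. The mean-square computation is Wiener's lemma.

For Proposition B I claim no new idea. Its proof is a condensed form of the argument in [BV], which follows Evertse [E] and, for the positivity of $c$, [GS2]. It is given in full. The subspace theorem is the only deep result used in this paper, and the final remark explains why an input of this kind is to be expected.

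## 2. Notation and the Fejér kernel

Write $e(t)=e^{2\pi it}$ and $\mu(F)=\int F\,d\mu$. Let $\mathfrak g=\mathfrak g_1\supset\dots\supset\mathfrak g_s\supsetneq\mathfrak g_{s+1}=0$ be the lower central series of the Lie algebra of $G$, and put $G_j=\exp\mathfrak g_j$. Recall that $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$. Also, $\Lambda$ meets $G_j$ in a lattice and projects to a lattice in $G/G_j$ [CG, Chapter 5]. This gives two tori.

* Identify $\mathfrak g/\mathfrak g_2$ with $\mathbb R^d$ so that the image of $\Lambda$ is $\mathbb Z^d$. The projection $\pi:N\to\mathbb T^d$ satisfies $\pi(\exp(Y)x)=\bar Y+\pi(x)$, where $\bar Y=Y\bmod\mathfrak g_2$.

* Identify $\mathfrak g_s$ with $\mathbb R^k$ so that $\log(\Lambda\cap G_s)=\mathbb Z^k$. Since $G_s$ is central, a function $F$ on $N$ has *vertical Fourier coefficients*
$$F_\xi(x)=\int_{\mathbb T^k}F(\exp(v)x)\,e(-\xi\cdot v)\,dv,\qquad \xi\in\mathbb Z^k.$$

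Fix a norm on $\mathfrak g$ and put

$$
\|F\|=\sup|F|+\sup_{x\in N,\ Y\ne0}\frac{|F(\exp(Y)x)-F(x)|}{|Y|^\theta}.
$$

By compactness of $N$, the path $(\exp(tY)x)_{0\le t\le1}$ has length $O(|Y|)$. Hence $\|F\|\ll\|F\|_{\mathcal H^\theta}$.

The function $F_0$ has the same Haar mean as $F$, and it descends to the nilmanifold $N'=G/G_s\Lambda$ of step $s-1$. We have $\|F_0\|\le\|F\|$ on $N$, and also on $N'$ if $\mathfrak g/\mathfrak g_s$ is given the quotient norm.

**Lemma 1.** *Let $Q,r\ge1$ be integers. There are weights $0\le w_\xi\le w_0=1$ for which the following hold, with implied constants independent of $Q$.*

*(a) If $\varphi$ on $\mathbb T^r$ has $\theta$-Hölder seminorm $O(1)$, then*
$$\varphi(v)=\sum_{|\xi|<Q}w_\xi\,\hat\varphi(\xi)\,e(\xi\cdot v)+O(Q^{-\theta/2}).$$

*(b) Let $\nu$ be a probability measure on $\mathbb T^r$ with $\hat\nu(\xi)=0$ for $0<|\xi|<Q$. If $\Sigma\subset\mathbb R^r$ has diameter $O(1)$ and lies in an affine hyperplane, then $\nu(\Sigma\bmod\mathbb Z^r)\ll1/Q$.*

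*Proof.* Consider the Fejér kernel

$$
K_Q(v)=\prod_{j=1}^r\frac{\sin^2(\pi Qv_j)}{Q\sin^2(\pi v_j)}=\sum_{|\xi|<Q}w_\xi\,e(\xi\cdot v).
$$

On $[-\frac12,\frac12]$, the $j$-th factor has integral $1$ and is at most $1/(4Qv_j^2)$. So $\int K_Q(v)|v|^2dv\ll1/Q$, and Jensen's inequality gives $\int K_Q(v)|v|^\theta dv\ll Q^{-\theta/2}$. Thus $\varphi-\varphi*K_Q=O(Q^{-\theta/2})$, which is (a).

In (b), we have $\int K_Q(v-a)\,d\nu(v)=1$ for every $a$. Since $K_Q\ge0$, and $K_Q(v)\gg Q^r$ for $|v|\le1/(2Q)$, every cube of side $1/Q$ has $\nu$-measure $O(Q^{-r})$. The set $\Sigma$ is covered by $O(Q^{r-1})$ such cubes. ∎

## 3. Proof of Proposition A

**Lemma 2** (central shear). *Let $N$ have step $s\ge2$ and dimension $D$. Let $\mu$ be a probability measure on $N$ and $R\ge1$ an integer. Assume that:*

1. *$\widehat{\pi_*\mu}(q)=0$ for $0<|q|<R$;*
2. *$\mu$ is invariant under a flow $u_t=\exp(tX)$, where $X\in\mathfrak g_{s-1}$ and the linear form $Y\mapsto\xi\cdot[X,Y]$ on $\mathfrak g$ is nonzero for every $\xi\in\mathbb Z^k\setminus\{0\}$.*

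*Then $|\mu(F)-\mu(F_0)|\ll R^{-\theta/(6D)}\|F\|$, with a constant independent of $F$, $\mu$, $R$ and $X$.*

*Proof.* Subtracting $F_0$ and rescaling, we may assume that $F_0=0$ and $\|F\|\le1$. Put $Q=\lceil R^{1/(3D)}\rceil$.

Cut a bounded Borel fundamental domain for $\Lambda$ by a grid of mesh $Q^{-1/2}$ in exponential coordinates. This partitions $N$ into $O(Q^{D/2})$ cells $B$. Choose a point $p_B$ in each cell. The smooth map $(g,g')\mapsto\log(g'g^{-1})$ is Lipschitz on bounded sets, so every $x\in B$ can be written as

$$
x=\exp(Y_x)\,p_B,\qquad |Y_x|\ll Q^{-1/2},
$$

with $Y_x$ a Borel function of $x$.

For every $Y\in\mathfrak g$, the bracket $[X,Y]$ lies in $\mathfrak g_s$ and so is central. Therefore $\operatorname{Ad}(u_t)Y=Y+t[X,Y]$, and

$$
u_tx=\exp(Y_x)\,\exp(t[X,Y_x])\,u_tp_B\qquad(x\in B,\ t\in\mathbb R).
$$

Dropping the small factor $\exp(Y_x)$ changes the value of $F$ by $O(Q^{-\theta/2})$. Applying Lemma 1(a) to $v\mapsto F(\exp(v)u_tp_B)$, we obtain, **uniformly in $t$**,

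$$
F(u_tx)=\sum_{0<|\xi|<Q}w_\xi\,F_\xi(u_tp_B)\,e\big(t\,\xi\cdot[X,Y_x]\big)+O(Q^{-\theta/2}).
$$

Integrate against $\mu$, using its invariance and $|w_\xi F_\xi|\le1$. For every $t$, this gives

$$
|\mu(F)|\ll Q^{-\theta/2}+\sum_B\sum_{0<|\xi|<Q}|I_{B,\xi}(t)|,\qquad
I_{B,\xi}(t)=\int_Be\big(t\,\xi\cdot[X,Y_x]\big)\,d\mu(x).\tag{2}
$$

Fix $B$ and $\xi\ne0$, and write $\lambda(x)=\xi\cdot[X,Y_x]$ for $x\in B$. The linear form $Y\mapsto\xi\cdot[X,Y]$ is nonzero. It depends only on $\bar Y$, because $[\mathfrak g_{s-1},\mathfrak g_2]=0$. Since $\pi(x)=\pi(p_B)+\bar Y_x$, each level set of $\lambda$ projects into a piece of an affine hyperplane of diameter $O(1)$. By assumption 1 and Lemma 1(b), each level set has $\mu$-measure $O(1/R)$.

Expanding the square and using dominated convergence, we get

$$
\lim_{T\to\infty}\frac1T\int_0^T|I_{B,\xi}(t)|^2dt=(\mu\times\mu)\{(x,x')\in B^2:\lambda(x)=\lambda(x')\}\ll\frac1R.
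$$

The double sum in (2) has $O(Q^{D/2+k})$ terms, and $k\le D-1$. Average (2) over $t\in[0,T]$, apply Cauchy–Schwarz to each term, and let $T\to\infty$. Since $Q^{3D/2}\ll R^{1/2}$, we find

$$
|\mu(F)|\ll Q^{-\theta/2}+Q^{3D/2-1}R^{-1/2}\ll Q^{-\theta/2}\le R^{-\theta/(6D)}.\qquad∎
$$

*Proof of Proposition A.* The product $N^n$ is a nilmanifold with lower central series $(\mathfrak g_j)^n$. Let $\mu$ be the image of $m$ under $x\mapsto(g_1A_1x,\dots,g_nA_nx)$. We show by induction on $s$ that, for functions $F$ on $N^n$,

$$
|\mu(F)-m^{\otimes n}(F)|\ll R^{-\theta/(6n\dim G)}\|F\|.\tag{3}
$$

This suffices, since $\|f_1\otimes\dots\otimes f_n\|\ll\prod_i\|f_i\|_{\mathcal H^\theta}$.

The horizontal projection of $\mu$ is a translate of the image of Lebesgue measure under $v\mapsto(\bar A_1v,\dots,\bar A_nv)$. Its Fourier coefficient at $q$ vanishes unless $\sum_i\bar A_i^{\mathsf T}q_i=0$. So assumption 1 of Lemma 2 holds. If $s=1$, then $N^n$ is its own horizontal torus, and (3) follows by integrating Lemma 1(a) with $Q=R$.

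Let $s\ge2$. For $W\in\mathfrak g_{s-1}$, put

$$
X=(X_1,\dots,X_n)\in(\mathfrak g_{s-1})^n,\qquad X_i=\operatorname{Ad}(g_i)\,dA_i(W).
$$

Since $g_iA_i(\exp(tW)x)=\exp(tX_i)\,g_iA_ix$, the measure $\mu$ is invariant under $\exp(tX)$.

Let $\xi=(\xi_1,\dots,\xi_n)\in(\mathbb Z^k)^n$ have some $\xi_j\ne0$. The map $W\mapsto X_j$ is a linear bijection of $\mathfrak g_{s-1}$, and $[\mathfrak g_{s-1},\mathfrak g]=\mathfrak g_s$. Hence $\xi\cdot[X,Y]\ne0$ for some $W$ and some $Y\in\mathfrak g^n$ supported in the $j$-th coordinate. So the $W$ for which $\xi\cdot[X,\cdot\,]=0$ form a proper subspace of $\mathfrak g_{s-1}$.

Choose $W$ outside these countably many subspaces. Then Lemma 2, applied to $N^n$, gives

$$
|\mu(F)-\mu(F_0)|\ll R^{-\theta/(6n\dim G)}\|F\|.
$$

Finally, $F_0$ descends to $(N')^n$ and has the same Haar mean as $F$. The image of $\mu$ in $(N')^n$ is a measure of the same form, with the same matrices $\bar A_i$ and hence the same $R$. As $\dim N'<\dim G$, the induction hypothesis bounds $|\mu(F_0)-m^{\otimes n}(F)|$ by the right side of (3). ∎

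The vector $X$ may be arbitrarily large, but Lemma 2 does not depend on its size. This is why the estimate is uniform in the translations $g_i$.

## 4. Proof of Proposition B

Write $M(z)=\overline{\alpha(z)}$. These matrices commute, so they are simultaneously triangularizable over a number field $K$, with ring of integers $\mathcal O$. Fix a basis $\omega_1,\dots,\omega_d\in\mathcal O^d$ of $K^d$ such that

$$
M(z)\omega_j\in\chi_j(z)\omega_j+\operatorname{span}_K(\omega_1,\dots,\omega_{j-1}).
$$

Each $\chi_j$ is a homomorphism $\mathbb Z^l\to\mathcal O^\times$.

Below, $\sigma$ runs over all embeddings $K\to\mathbb C$. Put

$$
|a|_\sigma=|\sigma(a)|^{1/[K:\mathbb Q]},\qquad H(x)=\prod_\sigma\max_i|x_i|_\sigma.
$$

For nonzero $a\in\mathcal O$ we have $\prod_\sigma|a|_\sigma\ge1$, with equality for units.

**Subspace theorem** (W. M. Schmidt; see [BG, Corollary 7.2.5]). *Let $p\ge2$ and $\varepsilon>0$. For each $\sigma$, let $L_{\sigma,1},\dots,L_{\sigma,p}$ be linearly independent $K$-linear forms on $K^p$, with the same forms for complex conjugate embeddings. Then the nonzero $y\in\mathcal O^p$ with*
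$$\prod_\sigma\prod_{j=1}^p|L_{\sigma,j}(y)|_\sigma<H(y)^{-\varepsilon}$$
*lie in finitely many proper subspaces of $K^p$.*

The reference uses the projective height, which is at most $H(y)$ for integral $y$. So it implies the form stated here.

**Step 1: $c$ is positive and effective.** For $z\neq0$, no $\chi_j(z)$ is a root of unity. Otherwise some nontrivial character of $\mathbb T^d$ would have a finite orbit under $M(z)$, and the sum over that orbit would be a nonconstant invariant function, contradicting ergodicity.

The logarithmic embedding of $\mathcal O^\times$ has discrete image, and its kernel consists of the roots of unity. So $z\mapsto(\log|\chi_j(z)|_\sigma)_\sigma$ is injective with discrete image, and it extends to an injective linear map on $\mathbb R^l$. Therefore

$$
\operatorname{ht}(\chi_j(z))=\log H(\chi_j(z),1)=\tfrac12\sum_\sigma\big|\log|\chi_j(z)|_\sigma\big|
$$

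is the restriction of an explicit norm on $\mathbb R^l$. The constant $c$ is the least value taken by these $d$ norms on the unit sphere, so it is positive and effective.

**Step 2: reduction to one equation.** Suppose that $\sum_iM(z_i)^{\mathsf T}q_i=0$ with $|q|=R$. Let $j$ be the least index for which the numbers $a_i=q_i\cdot\omega_j\in\mathcal O$ are not all zero, and write $\chi=\chi_j$. Pairing the relation with $\omega_j$ gives $\sum_ia_i\chi(z_i)=0$. All conjugates of the $a_i$ are $O(R)$, so it remains to prove the following.

**Claim.** *Let $1\le r\le n$, and let $z_1,\dots,z_r$ have pairwise distances at least $\rho$. Let $a_1,\dots,a_r\in\mathcal O$ be not all zero, with $|\sigma(a_i)|\le h$ for all $\sigma$ and $i$. If $\sum_{i=1}^ra_i\chi(z_i)=0$, then $h\gg e^{c\rho/(n+2)}$, with a constant depending only on $K$ and $n$.*

**Step 3: proof of the claim.** We use induction on $r$, the case $r=1$ being vacuous. Let $r\ge2$. By induction we may assume that every $a_i$ is nonzero. We may also assume that $h^{n+2}<e^{c\rho}$. Note that $h\ge1$.

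Put $x_i=a_i\chi(z_i)$. For every $\sigma$,

$$
\max_i|\sigma(x_i)|\ge h^{-1}|\sigma(a_1a_2)|\max\big(|\sigma\chi(z_1)|,|\sigma\chi(z_2)|\big).
$$

Taking the geometric mean over $\sigma$ gives

$$
H(x)\ge h^{-1}H(\chi(z_1-z_2),1)\ge h^{-1}e^{c\rho}>h^{n+1}.
$$

Let $i(\sigma)$ be the first index at which $|x_i|_\sigma$ is largest. The $\chi(z_i)$ are units, so $\prod_\sigma|x_i|_\sigma\le h$ for each $i$. Hence

$$
\prod_\sigma\prod_{i\ne i(\sigma)}|x_i|_\sigma\le\frac{h^n}{H(x)}<H(x)^{-1/(n+1)}<1.\tag{4}
$$

If $r=2$, then $x_2=-x_1$, so the left side equals $\prod_\sigma|x_1|_\sigma\ge1$. This is a contradiction.

Let $r\ge3$ and $y=(x_1,\dots,x_{r-1})$. Since $\sum_ix_i=0$, any $r-1$ of the $x_i$ are independent linear forms in $y$. Also $H(y)\le H(x)$. Apply the subspace theorem to (4), once for each of the finitely many possible maps $\sigma\mapsto i(\sigma)$. It shows that

$$
\sum_{i<r}b_ia_i\,\chi(z_i)=0
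$$

for some nonzero $b\in\mathcal O^{r-1}$ from a finite list that depends only on $K$ and $n$. The coefficients $b_ia_i$ are not all zero, and their conjugates are $O(h)$. The induction hypothesis gives $h\gg e^{c\rho/(n+2)}$. ∎

This proves Proposition B. Substituting it into Proposition A proves the theorem with the rate (1). The only ineffective quantity is the size of the vectors $b$, which affects $C$ but not $\eta$.

**Remark (the arithmetic input).** Every proof of the theorem also proves a deep Diophantine statement, through the link between mixing and unit equations found in [SW]. Let a system of fundamental units of a number field act on the torus dual to $\mathcal O$, through $\chi:\mathbb Z^l\to\mathcal O^\times$. A relation $\sum_ia_i\chi(z_i)=0$ with fixed nonzero $a_i\in\mathcal O$ says that $n$ fixed characters of mean zero have correlation $1$. The theorem then bounds some $\|z_i-z_j\|$ with $i\ne j$.

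Merging these two terms and repeating shows that $\sum_ia_iu_i=0$ has, up to scaling, only finitely many solutions in units with no vanishing proper subsum. This is the theorem on unit equations in arbitrarily many variables, due to Evertse [E] and, independently, to van der Poorten and Schlickewei. I know of no proof of it that avoids the subspace theorem and comparable methods of Diophantine approximation.

## References

[AFRU] A. Avila, G. Forni, D. Ravotti and C. Ulcigrai, *Mixing for smooth time-changes of general nilflows*, arXiv:1905.11628.

[BV] T. Bénard and P. P. Varjú, *Exponential multiple mixing for commuting automorphisms of a nilmanifold*, Ergodic Theory Dynam. Systems 44 (2024), 1729–1740; arXiv:2201.02556.

[BG] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[CG] L. Corwin and F. P. Greenleaf, *Representations of Nilpotent Lie Groups and Their Applications, Part I*, Cambridge University Press, 1990.

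[E] J.-H. Evertse, *On sums of S-units and linear recurrences*, Compositio Math. 53 (1984), 225–244.

[GS1] A. Gorodnik and R. Spatzier, *Exponential mixing of nilmanifold automorphisms*, J. Anal. Math. 123 (2014), 355–396.

[GS2] A. Gorodnik and R. Spatzier, *Mixing properties of commuting nilmanifold automorphisms*, Acta Math. 215 (2015), 127–159.

[GT] B. Green and T. Tao, *The quantitative behaviour of polynomial orbits on nilmanifolds*, Ann. of Math. 175 (2012), 465–540.

[M] B. Marcus, *The horocycle flow is mixing of all degrees*, Invent. Math. 46 (1978), 201–209.

[P1] W. Parry, *Ergodic properties of affine transformations and flows on nilmanifolds*, Amer. J. Math. 91 (1969), 757–771.

[P2] W. Parry, *Dynamical systems on nilmanifolds*, Bull. London Math. Soc. 2 (1970), 37–40.

[SW] K. Schmidt and T. Ward, *Mixing automorphisms of compact groups and a theorem of Schlickewei*, Invent. Math. 111 (1993), 69–76.

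[W] Z. J. Wang, *Multiple fractional cohomological equations and quantitative mixing on nilmanifolds*, arXiv:2506.08392.
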